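\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the triple logarithm theorem]{Random homeomorphisms and Fourier expansions --- a short proof of the triple logarithm theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma proved that if $\varphi$ is the Dubins--Freedman random homeomorphism and $f$ is a continuous periodic function with
\[
|f(\delta)-f(0)|=o\big(1/\log\log\log\tfrac1{|\delta|}\big),
\]
then almost surely the Fourier series of $f\circ\varphi$ converges at $0$, and that this fails with $O$ in place of $o$. We give short, self-contained proofs of both statements. The first comes from an integration by parts and Hoeffding's inequality, the second from choosing $f$ at random.
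\end{abstract}

\maketitle

\section{Introduction}

Kozma and Olevski\u{\i} \cite{KO98} showed that a random change of variable improves the convergence of Fourier series. For the Dubins--Freedman homeomorphism $\varphi$ (defined in section \ref{sub:rh}) they found that a modulus of continuity $o(1/\log\log\frac1\delta)$ for $f$ is enough to make the Fourier series of $f\circ\varphi$ converge uniformly, almost surely. Kozma \cite{K} then determined what is needed at the single point $0$. The purpose of this note is to give simple proofs of his two theorems.

\begin{thm}\label{thm:conv}
Let $f\in C(\TT)$ and assume that
\[
|f(\delta)-f(0)|=o\big(1/\log\log\log\tfrac1{|\delta|}\big),\qquad\delta\to0.
\]
Then $S_n(f\circ\varphi;0)\to f(0)$ almost surely.
\end{thm}

The second theorem shows that the hypothesis cannot be relaxed. We prove it in its stronger, global form.

\begin{thm}\label{thm:sharp}
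There is an $f\in C(\TT)$ with
\[
\sup_{|x-y|\le\delta}|f(x)-f(y)|=O\big(1/\log\log\log\tfrac1\delta\big)
\]
such that $S_n(f\circ\varphi;0)$ diverges almost surely.
\end{thm}

In \cite{K}, theorem \ref{thm:conv} is deduced from separate estimates for the head and the tail of the Dirichlet integral. These are obtained by reworking the proof of theorem 2 of \cite{KO98}, which involves a conditional second moment bound and an iteration that squares a probability at each step. We replace all of this with one inequality, lemma \ref{lem:tail}, applied to each dyadic block of the integral. The three logarithms can then be seen one at a time. At frequency $n$ there are about $N=\log_2 n$ blocks on which the kernel oscillates. By the Borel--Cantelli lemma, none of them exceeds its expected bound by more than a factor of order $\log N$. These bounds decrease geometrically, so only $O(\log\log N)$ blocks matter.

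For theorem \ref{thm:sharp}, the proof in \cite{K} builds $f$ from sine waves and waits for $\varphi$ to bring one of them into resonance with the Dirichlet kernel. (Compare the example of Kahane and Katznelson described in \cite[\S2]{KO23}.) This requires conditional densities of $\varphi$, a lower bound for the probability that $\varphi$ follows a given curve, a maximal inequality and a gluing argument. We keep the idea that a rare resonance must occur if enough scales are tried, but we let random signs in $f$ produce it. None of those four ingredients is then needed.

Some further ideas are borrowed. Averaging over $\varphi(\frac12)$ in order to smooth $f$, and then rescaling and integrating by parts, is sketched for a related homeomorphism by Kozma and Olevski\u{\i} in \cite[\S3]{KO22}. Lemma \ref{lem:mean} and its use are a version of their argument. Conditioning on one generation of a random construction and applying Hoeffding's inequality is a standard route to Fourier decay; see e.g.\ \cite{SS}. A net of frequencies is used also in \cite{K}. Lemma \ref{lem:signs} is a symmetry argument of the kind familiar from Kahane's book \cite{Ka}.

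Apart from the existence of $\varphi$ and Hoeffding's inequality, both stated below, we use only textbook facts. The 0-1 laws in the last section of \cite{K} are a separate matter, which we neither use nor discuss.

\section{Preliminaries}

\subsection{Notations}

Functions on the circle $\TT$ are viewed as functions on $[0,1]$, and $S_n(g;0)$ is the $n$th Fourier partial sum of $g$ at $0$. All functions are real and Borel; a complex $f$ in theorem \ref{thm:conv} is split into its real and imaginary parts. The letters $C$ and $c$ stand for positive absolute constants which may change from line to line, and $a\sim b$ means $a/b\to1$. A dyadic interval of rank $m$ is an interval $[k2^{-m},(k+1)2^{-m}]\subset[0,1]$ with $k$ an integer.

Hoeffding's inequality \cite[theorem 2]{H} will be used in the following form. If $Z$ is a sum of $N$ independent variables, each with values in $[-\frac1N,\frac1N]$, then
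\begin{equation}\label{eq:hoeffding}
\PP(|Z-\EE Z|>x)\le2e^{-Nx^2/2},\qquad x>0.
\end{equation}

\subsection{Random homeomorphisms}\label{sub:rh}

Attach to the dyadic intervals $I$ independent variables $U_I$, uniform on $(0,1)$. Put $\varphi(0)=0$, $\varphi(1)=1$ and, recursively for $I=[a,b]$,
\[
\varphi\big(\tfrac{a+b}2\big)=\varphi(a)+U_I\cdot(\varphi(b)-\varphi(a)).
\]
Almost surely $\varphi$ extends to an increasing homeomorphism of $[0,1]$ \cite[theorem 4.1]{DF}. Three properties can be read off the definition.

\begin{enumerate}
\item[(a)] For a dyadic $I=[a,b]$, the map
\[
\varphi_I(t)=\frac{\varphi(a+t(b-a))-\varphi(a)}{\varphi(b)-\varphi(a)}
\]
is built from $\{U_J:J\subset I\}$ by the same rule as $\varphi$. Hence the maps $\varphi_I$ with $I$ of rank $m$ are independent copies of $\varphi$, and are jointly independent of the values $\varphi(k2^{-m})$, $0\le k\le2^m$.
\item[(b)] The map $\tilde\varphi(t)=1-\varphi(1-t)$ has the same law as $\varphi$.
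\item[(c)] The variables $\log\big(\varphi(2^{-j})/\varphi(2^{-j-1})\big)=-\log U_{[0,2^{-j}]}$ are i.i.d.\ with mean $1$. By the strong law of large numbers, almost surely
\begin{equation}\label{eq:lln}
\log\big(1/\varphi(2^{-j})\big)\sim j,\qquad j\to\infty.
\end{equation}
\end{enumerate}

\subsection{Oscillatory integrals}

The Dirichlet kernel equals $\sin(2\pi nt)\cot\pi t+\cos2\pi nt$, and $\cot\pi t-\frac1{\pi t}$ is bounded on $(0,\frac12]$. So for bounded $f$ the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:dirichlet}
\pi S_n(f\circ\varphi;0)=T(2\pi n)+\tilde T(2\pi n)+o(1),\qquad
T(\lambda):=\int_0^1f(\varphi(t))\frac{\sin\lambda t}t\,dt,
\end{equation}
where $\tilde T$ is defined like $T$, with $f(1-\cdot)$ and $\tilde\varphi$ in place of $f$ and $\varphi$.

In the next two lemmas $f$ and $w$ are non-random functions on $[0,1]$ satisfying
\begin{equation}\label{eq:hyp}
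|f|\le1,\qquad|w|\le1,\qquad\Big|\int_a^bw\Big|\le\eta\quad\text{for all }0\le a<b\le1.
\end{equation}

\begin{lem}\label{lem:mean}
Under \eqref{eq:hyp}, $\big|\EE\int_0^1f(\varphi(t))w(t)\,dt\big|\le C\sqrt\eta$.
\end{lem}

\begin{proof}
By (b) it is enough to treat the integral over $[0,\frac12]$. There $\varphi(t)=U\psi(2t)$, where $U=\varphi(\frac12)$ is uniform and $\psi=\varphi_{[0,1/2]}$ is a copy of $\varphi$ independent of $U$. Averaging over $U$ gives
\[
\EE f(\varphi(t))=\EE F(\psi(2t)),\qquad F(y):=\frac1y\int_0^yf.
\]
The function $F$ is locally Lipschitz on $(0,1]$, with $|F|\le1$ and $|F'(y)|=|f(y)-F(y)|/y\le2/y$ almost everywhere.

Let $I_j=[2^{-j-1},2^{-j}]$, $j\ge1$. Since $\psi$ is increasing, the total variation $V_j$ of $F(\psi(2t))$ on $I_j$ is at most $2\log\big(\psi(2^{1-j})/\psi(2^{-j})\big)$. Hence $\EE V_j\le2$, by (c). The integral of $w$ over any subinterval of $I_j$ is bounded in absolute value by $\min(\eta,2^{-j})\le\sqrt{\eta2^{-j}}$. Integrating by parts,
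\[
\EE\Big|\int_{I_j}F(\psi(2t))w(t)\,dt\Big|\le\EE(1+V_j)\sqrt{\eta2^{-j}}\le3\sqrt{\eta2^{-j}}.
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:tail}
Under \eqref{eq:hyp} with $0<\eta\le1$, for every $s\ge1$,
\[
\PP\Big(\Big|\int_0^1f(\varphi(t))w(t)\,dt\Big|>Cs\,\eta^{1/4}\Big)\le2e^{-s^2}.
\]
\end{lem}

\begin{proof}
Choose $N=2^m$ with $\eta^{-1/2}\le N<2\eta^{-1/2}$, and condition on all the values $\varphi(k2^{-m})$. The integral is the sum, over the $N$ dyadic intervals $I$ of rank $m$, of
\[
Z_I:=\int_If(\varphi(t))w(t)\,dt=\frac1N\int_0^1f_I(\varphi_I(t))w_I(t)\,dt.
\]
Here $f_I$ and $w_I$ are $f|_{\varphi(I)}$ and $w|_I$, rescaled affinely to $[0,1]$. Under the conditioning they are non-random, and they satisfy \eqref{eq:hyp} with $N\eta$ in place of $\eta$. By (a) and lemma \ref{lem:mean}, the conditional mean of $\sum Z_I$ is at most $C\sqrt{N\eta}\le C\eta^{1/4}$ in absolute value. By (a) again the $Z_I$ are conditionally independent, and clearly $|Z_I|\le\frac1N$. Now apply \eqref{eq:hoeffding} with $x=\sqrt2\,s\eta^{1/4}$, and integrate over the conditioning.
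\end{proof}

\section{Pointwise convergence}

Let $f$ be bounded. We cut the integral $T$ into dyadic blocks:
\[
T(\lambda)=\sum_{j\ge0}Y_j(2^{-j}\lambda),\qquad Y_j(\mu):=\int_{1/2}^1f(\varphi(2^{-j}t))\frac{\sin\mu t}t\,dt.
\]
Let $\rho_j$ be the supremum of $|f|$ on $[0,\varphi(2^{-j})]$. This sequence is non-increasing, and for $\mu>0$ we have the trivial bounds
\begin{equation}\label{eq:trivial}
|Y_j(\mu)|\le\rho_j\min(1,\mu),\qquad|Y_j'(\mu)|\le\rho_j.
\end{equation}

\begin{lem}\label{lem:blocks}
Almost surely there is a (random) $M\in[1,\infty)$ such that
\[
|Y_j(\mu)|\le M\rho_j\,\mu^{-1/5}\log(j+3)\qquad\text{for all }j\ge0,\ \mu\ge1.
\]
\end{lem}

\begin{proof}
Fix $j$ and $\mu\ge1$. By the second mean value theorem, the function $w(t)=\frac{\sin\mu t}{4t}\one_{[1/2,1]}(t)$ satisfies \eqref{eq:hyp} with $\eta=1/\mu$. Condition on $y=\varphi(2^{-j})$. By (a), $\varphi(2^{-j}t)/y$ is still a copy of $\varphi$. Lemma \ref{lem:tail}, applied to $x\mapsto f(yx)/\rho_j$, gives
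\[
\PP\big(|Y_j(\mu)|>Cs\rho_j\mu^{-1/4}\big)\le2e^{-s^2},\qquad s\ge1
\]
(when $\rho_j=0$ there is nothing to prove).

Use this with $\mu=\sqrt i$, $i=1,2,\dots$, and $s^2=2\log(i(j+3))$. The probabilities are summable over all pairs $(i,j)$. So almost surely all but finitely many pairs satisfy
\[
|Y_j(\sqrt i)|\le C\rho_j\,i^{-1/8}\sqrt{\log(i(j+3))}\le C\rho_j\,i^{-1/10}\log(j+3).
\]
Since $|Y_j|\le\rho_j$, the remaining pairs satisfy this too once $C$ is replaced by a random constant. Finally, any $\mu\ge1$ is within $1/\mu$ of $\sqrt i$ for $i=\lceil\mu^2\rceil$, so $|Y_j(\mu)|\le|Y_j(\sqrt i)|+\rho_j/\mu$ by \eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:conv}]
Subtracting a constant, assume $f(0)=0$. By \eqref{eq:dirichlet} and (b) it suffices to show that $T(\lambda)\to0$ almost surely as $\lambda\to\infty$. Fix a $\varphi$ for which \eqref{eq:lln} and the conclusion of lemma \ref{lem:blocks} hold. The hypothesis on $f$ and \eqref{eq:lln} give
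\begin{equation}\label{eq:rho}
\rho_j=o(1/\log\log j).
\end{equation}

Let $2^N\le\lambda<2^{N+1}$ with $N$ large. By \eqref{eq:trivial}, the blocks with $j>N$ contribute at most $2\rho_N$ to $|T(\lambda)|$. For $j\le N$, \eqref{eq:trivial} and lemma \ref{lem:blocks} give
\[
|Y_j(2^{-j}\lambda)|\le M\rho_j\min\big(1,\,2^{-(N-j)/5}\log(N+3)\big).
\]
The sum of these minima over $j\le N$ is at most $C\log\log N$, and their sum over $j<N/2$ is at most $C2^{-N/10}\log N$. Therefore
\begin{equation}\label{eq:final}
|T(\lambda)|\le CM\big(\rho_{\lceil N/2\rceil}\log\log N+\rho_0\,2^{-N/10}\log N\big),
\end{equation}
which tends to $0$ by \eqref{eq:rho}.
\end{proof}

\begin{rems*}
The proof of \eqref{eq:final} used only that $f$ is bounded, so it also yields the complements noted in \cite{K}.

1. Almost surely $S_n(f\circ\varphi;0)$ is $O(\log\log\log n)$ for bounded $f$, and $o(\log\log\log n)$ for continuous $f$.

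2. Suppose that $f$ is bounded and approaches one-sided limits $f(0^+)$ and $f(1^-)$ at the rate in theorem \ref{thm:conv}. Subtracting these limits in $T$ and $\tilde T$ respectively, we get $S_n(f\circ\varphi;0)\to\frac12(f(0^+)+f(1^-))$ almost surely.
\end{rems*}

\section{Sharpness}

The function for theorem \ref{thm:sharp} will be piecewise linear, with random signs at its nodes. If these signs happen to copy the sign of the Dirichlet kernel along $m$ consecutive dyadic blocks, then these blocks contribute about $m$ times the height of $f$. We place the nodes so that this happens infinitely often.

Put $y_k=\exp(-k/\sqrt{\log k})$ for $k\ge15$. This sequence decreases to $0$, and
\begin{equation}\label{eq:mesh}
\log(y_k/y_{k+1})\sim(\log k)^{-1/2}.
\end{equation}
For $k\ge16$ let $b_k$ be the tent function with support $[y_{k+1},y_{k-1}]$ and peak $b_k(y_k)=1$. Then $\sum b_k\le1$, with equality on $(0,y_{16}]$. Let $\epsilon_k$ be independent fair signs, independent of $\varphi$, and define
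\begin{equation}\label{eq:f}
f=\sum_{k\ge16}\frac{\epsilon_k}{\log\log k}\,b_k.
\end{equation}

For every choice of signs, $f$ has the required modulus of continuity. Indeed, $f$ vanishes at $0$ and near $1$. On $[y_{k+1},y_k]$ we have $|f|\le1/\log\log k$ and, by \eqref{eq:mesh}, $|f'|\le C\sqrt{\log k}/y_k$. Hence $|f(y)|\le C/\log\log\log\frac1y$ for small $y$, and $|f'(y)|\le Cy^{-2}$ away from the nodes. If $|x-y|\le\delta$, use the second bound when $x,y\ge\delta^{1/3}$ and the first otherwise.

For this $f$,
\begin{equation}\label{eq:cnk}
T(2\pi n)=\sum_k\epsilon_kc_{n,k},\qquad c_{n,k}:=\frac1{\log\log k}\int_0^1b_k(\varphi(t))\frac{\sin2\pi nt}t\,dt.
\end{equation}
Note that $\sum_k|c_{n,k}|\le2\pi n$. Also $c_{n,k}\to0$ as $n\to\infty$ for each $k$, because $b_k\circ\varphi$ vanishes near $0$. We first give a criterion for such sums not to tend to zero.

\begin{lem}\label{lem:signs}
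Let $c_{n,k}$ be real numbers with $\sum_k|c_{n,k}|<\infty$ for each $n$ and $\lim_nc_{n,k}=0$ for each $k$. Suppose there are $\gamma>0$, integers $n_i\to\infty$ and disjoint finite sets $A_i$ such that
\begin{equation}\label{eq:criterion}
\sum_{k\in A_i}|c_{n_i,k}|\ge\gamma\quad\text{for all }i,\qquad\sum_i2^{-|A_i|}=\infty.
\end{equation}
Then $\limsup_n|\sum_k\epsilon_kc_{n,k}|\ge\gamma$ almost surely.
\end{lem}

\begin{proof}
We may realize the signs as $\epsilon_k=\sigma_i\epsilon_k'$ for $k\in A_i$ and $\epsilon_k=\epsilon_k'$ for $k\notin\bigcup A_i$, where all the $\sigma_i$ and $\epsilon_k'$ are independent fair signs. By the second Borel--Cantelli lemma, almost surely there are infinitely many $i$ such that $\epsilon_k'c_{n_i,k}\ge0$ for all $k\in A_i$.

Condition on the $\epsilon_k'$. For each such $i$, reversing $\sigma_i$ changes $\sum_k\epsilon_kc_{n_i,k}$ by at least $2\gamma$. So this sum has absolute value at least $\gamma$ with conditional probability at least $\frac12$. By Fatou's lemma the event in the statement has probability at least $\frac12$. Since $\lim_nc_{n,k}=0$, it is a tail event for the $\epsilon_k$, and by Kolmogorov's 0-1 law its probability is $1$.
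\end{proof}

\begin{lem}\label{lem:windows}
For almost every $\varphi$, the numbers $c_{n,k}$ of \eqref{eq:cnk} satisfy \eqref{eq:criterion} for suitable $n_i$ and $A_i$, with an absolute constant $\gamma$.
\end{lem}

\begin{proof}
Throughout, $i$ is a large integer, and
\[
j=i^2,\qquad m=\lfloor\tfrac14\log\log i\rfloor,\qquad W_i=[2^{-j-m},2^{-j}].
\]
The intervals $W_i$ are disjoint, and $4^m\le(\log i)^{2/5}$.

Call $i$ \emph{good} if $U_I\in[\frac14,\frac34]$ for each of the $2^m-1$ dyadic intervals $I\subset[0,2^{-j}]$ of ranks $j,\dots,j+m-1$. These events are independent, and have probability at least $2^{-2^m}\ge i^{-1/2}$. The variables $\xi_i=i^{-1/2}\one_{\{i\text{ good}\}}\in[0,1]$ therefore satisfy $\EE\exp(-\sum\xi_i)\le\prod(1-\frac12\EE\xi_i)=0$. So almost surely
\begin{equation}\label{eq:many}
\sum_{i\text{ good}}i^{-1/2}=\infty.
\end{equation}
Fix a $\varphi$ satisfying \eqref{eq:lln} and \eqref{eq:many}. From now on we consider only good $i$, sufficiently large depending on $\varphi$.

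Define the \emph{log-length} of $[a,b]$ to be $\log(b/a)$. Since $i$ is good, every dyadic interval of rank $j+m$ in $[0,2^{-j}]$ has an image of length at least $4^{-m}\varphi(2^{-j})$. Hence these images have log-length at least $4^{-m}$, while $\varphi(W_i)$ has log-length at most $m\log4$. If $\supp b_k$ meets $\varphi(W_i)$ then $\log(1/y_k)\sim j$ by \eqref{eq:lln}, so $\log k\sim2\log i$, uniformly in such $k$. Together with \eqref{eq:mesh} this shows that
\begin{enumerate}
\item[(i)] there are at most $Cm\sqrt{\log i}\le\frac12\log_2i$ such $k$;
\item[(ii)] for each of them, $\supp b_k$ has log-length at most $C(\log i)^{-1/2}<4^{-m}$;
\item[(iii)] for each of them, $\log\log k\le5m$.
\end{enumerate}

Let $n=n_i=2^{j+m-3}$, and consider the intervals
\[
H_l=\Big[\frac l{2n},\frac{l+1}{2n}\Big]\subset W_i,\qquad1\le l<2^{m-2}.
\]
On each of them $\sin2\pi nt$ does not change sign, and each consists of four dyadic intervals of rank $j+m$. Let $A_i$ be the set of $k$ for which $\supp b_k\subset\varphi(H_l)$ for one of these $l$. The sets $A_i$ are disjoint because the $W_i$ are. By (i), $2^{-|A_i|}\ge i^{-1/2}$, so \eqref{eq:many} gives the second condition in \eqref{eq:criterion}.

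For the first condition, let $t$ lie in the middle half $H_l'$ of $H_l$. The images of the two outer quarters of $H_l$ have log-length at least $4^{-m}$. So by (ii), every $k$ with $b_k(\varphi(t))\ne0$ belongs to $A_i$, and hence $\sum_{k\in A_i}b_k(\varphi(t))=1$. For $k\in A_i$ the integrand defining $c_{n,k}$ does not change sign. Using (iii), and $|\sin2\pi nt|\ge1/\sqrt2$ on $H_l'$, we get
\[
\sum_{k\in A_i}|c_{n,k}|\ge\frac1{5m}\sum_l\int_{H_l'}\frac{|\sin2\pi nt|}t\,dt\ge\frac1{5m}\sum_{l=1}^{2^{m-2}-1}\frac1{3(l+1)}\ge c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
By lemmas \ref{lem:signs} and \ref{lem:windows}, for almost every $\varphi$ and then for almost every choice of signs, $\limsup_n|T(2\pi n)|\ge\gamma$. By Fubini's theorem we can fix the signs so that this holds for almost every $\varphi$. Let $f$ be the resulting function \eqref{eq:f}; its modulus of continuity was checked above.

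Since $f$ vanishes near $1$, we have $\tilde T(2\pi n)\to0$. So by \eqref{eq:dirichlet}, almost surely $S_n(f\circ\varphi;0)$ does not tend to $0$. By Fej\'er's theorem it can have no limit other than $f(\varphi(0))=0$, and therefore it diverges.
\end{proof}

\begin{rems*}
1. Omit the factors $1/\log\log k$ in \eqref{eq:f}, and apply lemma \ref{lem:signs} to the coefficients divided by $\log\log\log n$. Since $\log\log\log n_i\le5m$, the same proof gives a bounded $f$ with $\limsup|S_n(f\circ\varphi;0)|/\log\log\log n\ge c$ almost surely.

2. It is observed in \cite{K} that the methods used there depend on the $U_I$ being uniform. The proofs above work for any common density $p$ of bounded variation on $[0,1]$, with constants depending on $p$ and with the following changes. In (b), $\tilde\varphi$ is the homeomorphism with density $p(1-u)$. In (c), the mean $1$ becomes $-\EE\log U_I\in(0,\infty)$. In lemma \ref{lem:mean} take $F(y)=\int_0^1f(uy)p(u)\,du$. Then $F(e^x)$ is the convolution of a bounded function with an integrable function of bounded variation on $\RR$, so again $|F'(y)|\le C/y$. In lemma \ref{lem:windows} replace $[\frac14,\frac34]$ by an interval $[\theta,1-\theta]$, $\theta>0$, of probability at least $\frac12$, and $4^m$ by $\theta^{-m}$. Then take $m=\lfloor\kappa\log\log i\rfloor$ with $\kappa$ so small that $\theta^{-m}\le(\log i)^{2/5}$.
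\end{rems*}

\end{document}
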